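# On the gap structure of UPt₃: heat conduction beyond the elastic regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature anisotropy of heat conduction for the two hybrid gaps proposed for phase B of UPt₃. We keep the full electron-electron collision integral and allow a Fermi surface of several sheets, not necessarily convex. With $t=T/\Delta_0$, we prove within kinetic theory that $\kappa_c/\kappa_b$ is at least of order $t^{1/2}$ for E$_{2u}$ and at most of order $t\ln^2(1/t)$ for E$_{1g}$, for any ratio of elastic to inelastic scattering. The finite E$_{2u}$ ratio found with phenomenological lifetimes does not survive in a pure crystal. Instead, for a contact interaction, $T\kappa_c$ tends to a limit independent of the size of the gap. We also prove a lower bound on the intrinsic conductivity for arbitrary gaps and temperatures, which applies to phase A.

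## 1. Introduction

At low temperature, heat in a nodal superconductor is carried by quasiparticles near the zeros of the gap. Its flow along different axes therefore carries information about the order parameter, provided one knows how those quasiparticles are scattered.

In UPt₃, whose order parameter is still debated [1], Taillefer, Ellman, Lussier and Poirier [2] found that $\kappa_c/\kappa_b$ extrapolates to a finite value in phase B. They inferred a node along the c-axis that is quadratic (E$_{2u}$) rather than linear (E$_{1g}$). Their argument used an ellipsoidal Fermi surface and was restricted to temperatures where electron-electron scattering can be ignored.

The elastic theory has been extended to realistic Fermi surfaces [3] and to the impurity band [4,5]. Inelastic scattering has been represented by a single rate for all directions, proportional to $T^3$ [6] or $T^2$ [4]. Such a rate hardly affects the anisotropy. For the simplest E$_{2u}$ gap on an ellipsoid, it leaves $\kappa_c/\kappa_b$ exactly at its normal-state value [6].

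The closest work with a true collision integral concerns superfluid ³He. There $\kappa\propto1/T$ was derived for the isotropic gap [7] and, approximately, along the point nodes of the axial gap [8]. Collision kinematics also matters in two-dimensional d-wave superconductors [9]. A hybrid gap poses a further problem, since it has two populations of quasiparticles that scatter off each other.

In this paper we ask: 1) does the anisotropy still separate E$_{2u}$ from E$_{1g}$ when these collisions are included? 2) what replaces the finite ratio in a pure crystal? We answer by bounding the collision operator from both sides, using the standard variational principle [10] and Fourier restriction estimates [11]. Fourth-power Fourier estimates for Fermi surfaces were used earlier by Erdős and Salmhofer [12], in connection with disorder.

## 2. Results

**Normal state.** We set $\hbar=k_B=1$ and measure wavevectors and velocities in typical Fermi units. The Fermi surface $S=\{e(\mathbf k)=0\}$ is smooth, has $D_{6h}$ symmetry, and has $\mathbf v=\nabla e\ne0$. For functions $F_i$ on $S$, define the phase space

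$$\Lambda(F_1,F_2,F_3,F_4)=\sum_{\mathbf G}\int\delta^3(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4-\mathbf G)\prod_iF_i(\mathbf k_i)\,dS_i ,$$

where $\mathbf G$ runs over the reciprocal lattice. We assume $\Lambda(1,1,1,1)<\infty$, the condition for the usual $T^2$ collision rate.

**Gaps.** The gap $\Delta_{\mathbf k}$ pairs opposite spins, as in a singlet or a triplet with $\mathbf d\parallel c$. In Theorems 1 and 2 it is smooth, with fixed shape and amplitude $\Delta_0$. Its zeros are:

1. one or more closed *loops* in mirror planes normal to $c$, across which it opens linearly;
2. *poles* on the c-axis, outside those planes, near which $|\Delta|/\Delta_0$ is comparable to the $n$-th power of the distance.

Thus $n=1$ for E$_{1g}$ and $n=2$ for E$_{2u}$. The polar gap has no poles, and for it we put $n=1$.

The Gaussian curvature of $S$ is nonzero at the poles. On the loops it may vanish at finitely many points, in the generic way. That is, inflections of a loop are simple, and at a zero of the curvature the height of $S$ above its tangent plane is $\pm X^2\pm Y^3$ or $\pm X^2\pm Y^4$ in suitable curvilinear coordinates.

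**Collisions.** In the Nambu basis $(c_{\mathbf k\uparrow},c^\dagger_{-\mathbf k\downarrow})$, a state is $x=(\mathbf k,\xi,s)$, with $\mathbf k\in S$ and $s=\pm$. Its energy is $\epsilon=sE$, where $E=(\xi^2+|\Delta|^2)^{1/2}$, and its unit eigenvector is $(\chi^+,\chi^-)$. Let $dx=dS\,d\xi/[(2\pi)^3v]$, summed over $s$, and $m=1/[2\cosh(E/2T)]$.

For a deviation $\delta f=m^2\psi$ from equilibrium, the golden rule gives the quadratic form

$$Q[\psi]=2\pi^4\int dW\,|M|^2(\psi_1+\psi_2-\psi_3-\psi_4)^2, \tag{1}$$

$$dW=\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\sum_{\mathbf G}\delta^3(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4-\mathbf G)\prod_i m_i\,dx_i .$$

Since the energies have both signs, (1) includes decay and coalescence. The matrix element is

$$M=\sum_{\lambda+\mu=\lambda'+\mu'}A_{\lambda\mu,\lambda'\mu'}\,\chi_1^\lambda\chi_2^\mu\,\bar\chi_3^{\lambda'}\bar\chi_4^{\mu'} .$$

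The antisymmetrized normal-state amplitudes $A$ may depend on all four points of $S$. We assume that $|A|\le U$, and that the opposite-spin amplitudes ($\lambda\neq\mu$) exceed a fixed fraction of $U$ in modulus. The normal-state rate is then of order $\nu=U^2T^2$. A contact interaction is the special case

$$|M|^2=\tfrac14U^2(1-\mathbf n_1\cdot\mathbf n_2)(1-\mathbf n_3\cdot\mathbf n_4),\qquad \mathbf n=(\operatorname{Re}\Delta,-\operatorname{Im}\Delta,\xi)/\epsilon . \tag{2}$$

Impurities give a relaxation rate $\Gamma(E)$, and we write $\Gamma=\Gamma(T)$. Either this rate vanishes identically, or $\Gamma(E)/\Gamma$ and its inverse are bounded by a constant times $(E/T+T/E)^{3/2}$. This covers the low-energy Born and unitary forms [13].

The transport coefficients are given exactly by

$$Z[X]=\sup_\psi\Big\{2\int m^2X\psi\,dx-Q[\psi]-\int m^2\Gamma(E)\psi^2dx\Big\}. \tag{3}$$

The conductivity is $\kappa_i=Z[\xi v_i/T]$. Hydrodynamic sound attenuation is proportional to the viscosity $\eta=Z[\xi w/\epsilon]/T$. The smooth vertices $w_{ab}$ and $w_{ac}$ transform as $k_xk_y$ and $k_xk_z$, and we take them to vanish at the nodes only to the order required by symmetry.

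This is the quasiclassical kinetic theory. The limit $\Delta_0/E_F\to0$ is taken first, which discards the velocity $\nabla\Delta$ and convective heat flow. The impurity band is not included.

Put $t=T/\Delta_0$ and $\ell=\ln(1/t)$. The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of $T$, $\Delta_0$, $U$ and $\Gamma$.

**Theorem 1.** *For sufficiently small $t$, the following hold uniformly in $U>0$ and $\Gamma\ge0$.*

*(a) For E$_{2u}$,*

$$\kappa_c\asymp\frac{Tt}{\Gamma+\nu t},\qquad \kappa_b\asymp\frac{Tt}{\Gamma+\nu t^{3/2}},\qquad \eta_{ab}\asymp\frac{\kappa_b}T,\qquad\eta_{ac}\asymp\frac{t\kappa_c}T .$$

*(b) For E$_{1g}$,*

$$\kappa_c\asymp\frac{Tt^2}{\Gamma+\nu t^2},\qquad\kappa_b\gtrsim\frac{Tt}{\Gamma+\nu t^2\ell^2}.$$

*If the loops have no inflections, then $\kappa_b\asymp T\eta_{ab}\asymp Tt/(\Gamma+\nu t^2\ell)$ and $\eta_{ac}\asymp t^2\eta_{ab}$.*

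*(c) At every purity,*

$$t^{1/2}\lesssim\frac{\kappa_c}{\kappa_b}\lesssim1\quad(\mathrm E_{2u}),\qquad\qquad\frac{\kappa_c}{\kappa_b}\lesssim t\ell^2\quad(\mathrm E_{1g}\text{ or polar}).$$

The two extreme regimes are as follows. The E$_{1g}$ rows assume loops without inflections.

| Gap | Scattering | $\kappa_c$ | $\kappa_c/\kappa_b$ | $\eta_{ac}/\eta_{ab}$ |
|---|---|---|---|---|
| E$_{2u}$ | elastic | $Tt/\Gamma$ | $1$ | $t$ |
| E$_{2u}$ | inelastic | $T/\nu$ | $t^{1/2}$ | $t^{3/2}$ |
| E$_{1g}$ | elastic | $Tt^2/\Gamma$ | $t$ | $t^2$ |
| E$_{1g}$ | inelastic | $T/\nu$ | $t\ell$ | $t^2$ |

**Theorem 2.** *Take $\Gamma=0$, the contact interaction, and an E$_{2u}$ gap with two poles $\pm\mathbf k_0$, near which $\Delta\simeq\pm D(k_x+ik_y)^2$. Suppose $4\mathbf k_0$ is not a reciprocal lattice vector. Let $v_0$ and $k_R$ be the Fermi velocity and the radius of curvature at the poles. Then*

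$$\lim_{T\to0}T\kappa_c=32\pi^2C_*\,\frac{v_0^4}{U^2k_R},$$

*where $C_*$ is the finite positive number defined in (9). The limit is independent of $D$, of the line nodes and of the rest of the Fermi surface.*

**Theorem 3.** *Take $\Gamma=0$, and let $S$ have nonzero Gaussian curvature everywhere. For every bounded gap function and every $T$,*

$$\kappa_i\ge c\,\frac T\nu\,\langle|v_i|\rangle^2 ,$$

*where $c>0$ depends only on $S$, and the average has weight $(1+|\Delta|/T)e^{-|\Delta|/T}dS$. In particular, $\kappa_a+\kappa_b+\kappa_c\gtrsim T/\nu$.*

## 3. Discussion

The exponents have a simple origin. The thermally occupied cap around a pole is almost flat, so momentum conservation along $c$ is easy to satisfy. The collision rate there falls only as the area of the cap. Near the line node the rate falls faster, and in E$_{2u}$ it is dominated by collisions with polar quasiparticles.

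Three lemmas make this precise. Write $g=|\Delta_{\mathbf k}|/T$ and $r=t^{1/n}$.

Let $\hat F(\mathbf y)=\int e^{i\mathbf k\cdot\mathbf y}F\,dS$. We use the Stein–Tomas theorem [11]: on a compact piece of a smooth surface in $\mathbb R^3$ with nonzero Gaussian curvature,

$$\|\hat F\|_{L^4(\mathbb R^3)}\lesssim\|F\|_{L^2(S)}. \tag{4}$$

When $S$ is cut into finitely many pieces, only finitely many $\mathbf G$ contribute to $\Lambda$. The Fourier representation of $\delta^3$ and Hölder's inequality give, for each choice of pieces,

$$|\Lambda(F_1,F_2,F_3,F_4)|\lesssim\prod_i\|\hat F_i\|_4 . \tag{5}$$

For small $u$, the set $|\Delta|\le u\Delta_0$ consists of strips $L(u)$ of width $\asymp u$ and caps $P(u)$ of radius $\asymp\rho=u^{1/n}$.

**Lemma 1.** *With the four momenta confined to these sets, in any order,*

$$\Lambda_{PPPP}\lesssim\rho^4,\qquad\Lambda_{LLPP}\lesssim u\rho^3,\qquad\Lambda_{LLLL}\lesssim u^3\ln^j(1/u),\qquad\Lambda_{LLLP}=\Lambda_{LPPP}=0 .$$

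*Here $j=1$ if the loops have no inflections, and $j=2$ otherwise.*

*Proof.* The first bound follows from (4) and (5).

For the second, fix one momentum in a strip and one in a cap, which costs $u\rho^2$. The other two are confined to the intersection of a strip with a translated, possibly inverted, cap. These surfaces are nearly perpendicular, so the remaining integral is $O(\rho)$.

An $LLLP$ collision cannot conserve momentum along $c$, because the poles lie off the mirror planes. An $LPPP$ collision cannot conserve it in the basal plane. Indeed, a loop cannot meet the c-axis, since symmetry would force $\mathbf v=0$ there.

For $LLLL$, let $z$ be the height above the mirror plane. Let $F$ be a smooth cutoff in $z/u$ that covers the strip. Then, up to a phase, $\hat F=\int dz\,e^{izy_z}G_z(\mathbf y_\perp)$, where $G_z$ is the Fourier transform of a smooth density on the cross-section at height $z$. The Hausdorff–Young and Hölder inequalities give

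$$\int|\hat F|^4dy_z\lesssim u^2\int_{|z|\lesssim u}|G_z|^4dz .$$

Without inflections, stationary phase gives $|G_z|\lesssim y_\perp^{-1/2}$. With simple inflections, the uniform Airy estimate [14] gives $|G_z|\lesssim y_\perp^{-1/2}(\theta+y_\perp^{-2/3})^{-1/4}$, where $\theta$ is the angle to the nearest normal at an inflection. Hence the region $y_\perp<Y$ contributes $O(u^3\ln^jY)$ to $\|\hat F\|_4^4$.

For large $|\mathbf y|$, stationary phase in one variable and van der Corput's lemma in the other [11] give $|\hat F|\lesssim u^{-N}|\mathbf y|^{-3/4}$ for some fixed $N$. Plancherel's theorem on parallel planes gives $\int_{|\mathbf y|<Y}|\hat F|^2\lesssim Y$. Summing over dyadic shells,

$$\int_{|\mathbf y|>Y}|\hat F|^4\lesssim u^{-2N}Y^{-1/2}.$$

Take $Y=u^{-4N-6}$ and apply (5). ∎

**Lemma 2.** *Let $\Sigma\subset S$ be compact with nonzero Gaussian curvature, and put $I=\int_\Sigma(1+g)e^{-g}dS$. For any gap, the collisions with all four momenta in $\Sigma$ have $\int dW\lesssim T^3I^2$.*

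*Proof.* Scale $T$ to 1 and write the energy delta function as an integral over a time $\tau$. Each state contributes

$$F_\tau(\mathbf k)=4\int_g^\infty\varrho(E)\cos E\tau\,dE,\qquad\varrho=\frac{mE}{\sqrt{E^2-g^2}} .$$

The function $\varrho$ is decreasing. For $|\tau|\ge1$, the second mean value theorem therefore gives

$$|F_\tau|\lesssim\int_g^{g+1/|\tau|}\varrho\,dE\le e^{-g/2}\sqrt{(2g+1)/|\tau|}.$$

For all $\tau$, $|F_\tau|\le F_0\lesssim(1+g)^{1/2}e^{-g/2}$. Thus $\|F_\tau\|_2^2\lesssim I/(1+|\tau|)$. By (4) and (5), $\int dW\lesssim\int\|F_\tau\|_2^4\,d\tau\lesssim I^2$. ∎

We must also show that the gain terms and coherence factors cannot cancel the scattering. Let $\tilde x$ denote $x$ with $\xi$ reversed, and put $\psi_o(x)=[\psi(x)-\psi(\tilde x)]/2$.

Fix constants $g_0>0$ and $B\ge3$. Call four momenta *admissible* if $g_0\le g_2,g_4\le1$ and $g_3\le g_1+B$. Let $\Phi(\mathbf k_1)$ be the integral of $\delta^3(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4)\,dS_2dS_3dS_4$ over admissible momenta.

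**Lemma 3.** *For every $\psi$,* $\;Q[\psi]\gtrsim\nu\int m^2\,\Phi\,\psi_o^2\,dx$.

*Proof.* The states $x_1$ and $\tilde x_1$ have the same energy and the same point on $S$. Averaging (1) over the two gives

$$Q[\psi]\ge2\pi^4\int dW\,\min(|M|^2,|\tilde M|^2)\,\psi_o(x_1)^2 , \tag{6}$$

where $\tilde M$ is evaluated at $\tilde x_1$.

Take $\epsilon_1>0$; for $\epsilon_1<0$, reverse the signs below. Keep only admissible momenta and

$$\xi_2,\xi_3,\xi_4>0,\qquad2T\le\epsilon_4\le3T,\qquad BT\le\omega=\epsilon_2-\epsilon_4\le(B+1)T .$$

Then $\epsilon_3=\epsilon_1+\omega\ge|\Delta_3|$ is an allowed energy. Moreover $m_1m_2m_3m_4\gtrsim m_1^2$ and $d\xi_i\ge d\epsilon_i$. It suffices to show, at fixed momenta, $x_1$ and $\omega$, that

$$\int_{2T}^{3T}\min(|M|^2,|\tilde M|^2)\,d\epsilon_4\gtrsim U^2T. \tag{7}$$

Write $M=\sum C_{\mu\mu'}\chi_2^\mu\bar\chi_4^{\mu'}$. The matrix $C$ does not depend on $\epsilon_4$. Its off-diagonal entries are opposite-spin amplitudes multiplied by $\chi_1^-\bar\chi_3^+$ and $\chi_1^+\bar\chi_3^-$. If both vanish, then $\chi_1$ and $\chi_3$ lie along the same basis vector, and a diagonal entry has the modulus of an opposite-spin amplitude. So $C$ never vanishes, and compactness gives $\|C\|\asymp U$. The same holds for $\tilde C$.

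Up to a nonzero factor, $M$ is a nontrivial linear combination of $1$, $\beta_2$, $\beta_4$ and $\beta_2\beta_4$, where $\beta_i=\epsilon_i+(\epsilon_i^2-|\Delta_i|^2)^{1/2}$. As functions of $\epsilon_4$, the two square roots have distinct branch points, $\pm|\Delta_4|$ and $-\omega\pm|\Delta_2|$. Analytic continuation reverses their signs separately, so the four functions are linearly independent.

Hence $M$ and $\tilde M$ have only isolated zeros. The left side of (7), divided by $U^2T$, is thus a positive continuous function of $C/U$, $\tilde C/U$, $\Delta_2/T$, $\Delta_4/T$ and $\omega/T$ on a compact set. This proves (7). ∎

### Phase B

*Proof of Theorem 1.* Let $w$ be one of $v_b,v_c,w_{ab},w_{ac}$. Its orders of vanishing $(p_L,p_P)$ on the loops and at the poles are, respectively, $(0,1)$, $(1,0)$, $(0,2)$ and $(1,1)$. Define

$$H(\phi)=\frac{T\,t^{1+2p_L}}{\Gamma+\nu\phi}+\frac{T\,r^{2+2p_P}}{\Gamma+\nu r^2},$$

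omitting the second term for the polar gap. We shall prove

$$H(\phi_+)\lesssim Z\lesssim H(\phi_-). \tag{8}$$

Here $\phi_+=r^3+t^2\ell^j$ and $\phi_-=r^3$. When $n=1$ and there are no inflections, we may take $\phi_-=t^2\ell$. Inserting $r=t^{1/2}$ or $r=t$ in (8) gives all the statements of the theorem.

*Lower bound.* Let $N$ be $L(t)$ or $P(t)$, with area $|N|$. Take $\psi=\operatorname{sgn}X$ for $\mathbf k\in N$ and $T\le|\xi|\le2T$, and $\psi=0$ elsewhere. The linear term in (3) is $\asymp T\int_N|w|\,dS$, and the impurity term is $\lesssim T\Gamma|N|$.

In (1), bound the square by $4\sum_i\psi_i^2$ and $|M|$ by a multiple of $U$. By symmetry it suffices to treat $i=1$. Remove the energy delta function with $\xi_1$, whose Jacobian is at most $\sqrt2$. Each other energy integral is $\lesssim Te^{-g_i/4}$.

Now group the collisions by $J-1\le\max g_i<J$, for integers $J\ge1$, and use Lemma 1 with $u=Jt$. The factor $e^{-J/4}$ makes the sum converge. The terms in which $Jt$ is not small contribute at most $e^{-c/t}\Lambda(1,1,1,1)$ to the phase space. Therefore

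$$Q\lesssim T\nu|N|\phi_+\quad\text{for the strips},\qquad Q\lesssim T\nu|N|r^2\quad\text{for the caps}.$$

Optimizing the amplitude of $\psi$ gives each term of $H(\phi_+)$.

*Upper bound.* We first bound $\Phi$ from below. Choose a disc of radius $\asymp r$ in a cap, on which $g_0\le g\le1$. For the polar gap, choose it in a strip where the curvature is nonzero. Write it as a graph of height $h$ over its central tangent plane, and place $\mathbf k_2,\mathbf k_4$ above $\mathbf K\pm\mathbf q/2$. Restrict $q$ to

$$q\le q_0=cr/(1+g_1),$$

with $c$ small.

The resulting collisions are admissible. For $n=1$ this is immediate, since $q\lesssim t$. For $n=2$ there are three cases:

- Near a pole, $|\nabla\Delta|\lesssim\Delta_0r(1+g_1)$.
- Near a loop, the transfer along $c$ is $O(rq)=O(t)$, and the gradient of $\Delta$ along the loop is $O(\Delta_0t(1+g_1))$.
- Away from the nodes, $g_1\asymp1/t$, so $q\lesssim t$.

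In each case $g_3-g_1=O(1)$.

The condition $\mathbf k_3\in S$ reads

$$e(\mathbf k_1+\mathbf k_2-\mathbf k_4)=\mathbf q\cdot\mathbf b(\mathbf K)+O(q^2)=0,\qquad\mathbf b=\mathbf v_1^{\rm tan}+v_1^{\rm nor}\nabla h(\mathbf K),$$

where $\mathbf v_1$ is resolved relative to the tangent plane of the disc. We have $|\mathbf b|\lesssim|\mathbf v_1^{\rm tan}|+r$. We also have $|\mathbf b|\gtrsim r$ on a fixed fraction of the disc. Indeed, either $|\mathbf v_1^{\rm tan}|\gtrsim1$, or nonzero curvature makes $\mathbf K\mapsto\mathbf b$ bi-Lipschitz.

For these $\mathbf K$, the function $e$ changes sign as $\mathbf q$ rotates, and its angular derivative is $\lesssim q(|\mathbf v_1^{\rm tan}|+r)$. Integrating $\delta(e)$ over $\mathbf q$ and $\mathbf K$ gives

$$\Phi\gtrsim\frac{r^2q_0}{|\mathbf v_1^{\rm tan}|+r}.$$

Thus $\Phi\gtrsim r^3/(1+g_1)$ everywhere. Near any pole $|\mathbf v_1^{\rm tan}|\lesssim r(1+g_1)$, so there $\Phi\gtrsim r^2/(1+g_1)^2$.

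For $n=1$ and a loop without inflections we use one more family of collisions. Let $\mathbf k_1$ be near the loop, with $g_1\le t^{-1/2}$. Write $S$ locally as a graph $h(\sigma,z)$, with $\sigma$ along the tangent to the loop, $\sigma_1=0$ and $h_{\sigma\sigma}\ne0$. Let $z_2,z_4$ range over $[ct,2ct]$, and put

$$\sigma_2=d,\qquad\sigma_3=q,\qquad\sigma_4=d-q,\qquad z_3=z_1+z_2-z_4,\qquad t^{1/4}\le d\le c.$$

The remaining constraint is $h_3+h_4-h_1-h_2=0$. Its left side is $O(t)$ at $q=0$, and its $q$-derivative has modulus $\asymp d$ for $|q|\le d/4$. There is therefore a root with $|q|\lesssim t^{3/4}$. It is admissible because $|q|g_1\lesssim1$. Hence

$$\Phi\gtrsim t^2\int_{t^{1/4}}^c\frac{dd}{d}\gtrsim t^2\ell .$$

For $g_1>t^{-1/2}$, the earlier bound $t^3/(1+g_1)$ is already $\gtrsim t^2\ell/(1+g_1)^4$.

In all cases, then, $\Phi\gtrsim r^2(1+g)^{-4}$ near the poles and $\Phi\gtrsim\phi_-(1+g)^{-4}$ elsewhere.

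Since $X$ is odd in $\xi$, the linear term in (3) involves only $\psi_o$. The impurity term is at least its value at $\psi_o$. Lemma 3 and pointwise maximization give

$$Z\lesssim\int\frac{m^2X^2}{\Gamma(E)+\nu\Phi}\,dx .$$

For both heat and sound,

$$\int m^2X^2(1+g)^4(E/T+T/E)^{3/2}d\xi\lesssim Tw^2g^{-1/2}e^{-g/4}.$$

The surface integral of the right side is $O(Tr^{2+2p_P})$ near the poles and $O(Tt^{1+2p_L})$ elsewhere. This completes (8). ∎

*Proof of Theorem 2.* Label the poles by $\zeta=\pm$. Measure energies in units of $T$, and put $\mathbf k_\perp=(T/|D|)^{1/2}\mathbf p$. In the limit the caps become paraboloids and the gap becomes $\zeta(p_x+ip_y)^2$.

Let $\Sigma'$ denote a sum over the four states with signs $+,+,-,-$. Let $dx=d^2p\,d\xi$, summed over $s$ and $\zeta$. Define

$$C_*=\sup_\psi\Big\{2\int m^2\zeta\xi\,\psi\,dx-Q_*[\psi]\Big\}, \tag{9}$$

$$Q_*[\psi]=\int\prod_i m_i\,dx_i\;\mathbf 1_{\Sigma'\zeta=0}\;\delta^2(\Sigma'\mathbf p)\,\delta(\Sigma'\zeta p^2/2)\,\delta(\Sigma'\epsilon)\,\frac{|M|^2}{U^2}\,(\Sigma'\psi)^2 ,$$

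with $M$ from (2). The supremum is over continuous, compactly supported $\psi$ vanishing near $\xi=0$. This problem contains no parameters.

Under the rescaling, the linear term of (3) acquires the factor $T^2/[(2\pi)^3|D|]$. The form $Q$ acquires the factor $2\pi^4U^2k_RT^5/[(2\pi)^{12}v_0^4|D|^2]$. The square of the first divided by the second is $32\pi^2v_0^4/(U^2k_RT)$. It remains to prove that the rescaled supremum $C_T$ tends to $C_*$.

*Convergence of the collision measure.* The condition on $4\mathbf k_0$ excludes umklapp between the caps. After the southern momenta are inverted, every polar collision involves two pairs $\mathbf P\pm\mathbf q$ and $\mathbf P\pm\mathbf q'$ on one cap.

The rescaled height of the cap tends smoothly to $p^2/2$. Solve the constraint along $c$ for $|\mathbf q'|$ at a fixed direction $\varphi$. Then $|\mathbf q'|\to|\mathbf q|$, and the $\mathbf q'$ integral tends to $\frac12\int d\varphi$, uniformly on bounded sets. The energy constraint is regular in any $\xi_i$ that stays away from zero.

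For a test function in (9), expand the square and remove the energy delta function with a variable in which $\psi$ occurs. The estimates in the lower bound above make the tails uniformly small. They also show that collisions involving loops have relative weight $O(t^{1/2})$. The rescaled $Q[\psi]$ therefore tends to $Q_*[\psi]$, and $\liminf C_T\ge C_*$.

*The reverse inequality.* By (2), $Q$ is invariant under reversal of all four $\xi_i$. We may thus take near-maximizers $\psi_T$ odd in $\xi$. Their rescaled $Q$ is bounded, by Theorem 1.

By Lemma 3 and the bound on $\Phi$, they are bounded near the poles in $L^2(m^2(1+g)^{-4}dx)$. A subsequence converges weakly on compact sets to an odd function $\psi$. The linear term converges too: the same bounds and the Cauchy–Schwarz inequality control its tails and its part away from the poles.

Let $J(x_1,\dots,x_4)$ be continuous, with compact support where all $\xi_i\neq0$. We have $(\Sigma'\psi_T)^2\ge2J\,\Sigma'\psi_T-J^2$. By the parametrization above, the one-state marginals of $J|M|^2dW$ converge uniformly after rescaling. We may therefore pass to the weak limit and then maximize over $J$. This gives $Q_*[\psi]\le\liminf Q[\psi_T]$ in rescaled units.

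Finally, we show that this $\psi$ does no better than the test functions in (9). Write $\psi=\operatorname{sgn}(\xi/\epsilon)\,f$, with $f$ even in $\xi$. Put $c_i=|\xi_i|/E_i$ and $a_{ij}=1-\operatorname{Re}(\Delta_i\bar\Delta_j)/\epsilon_i\epsilon_j$. The average of $4|M|^2(\Sigma'\psi)^2/U^2$ over the signs of the $\xi_i$ is

$$a_{34}\big[(a_{12}-c_1c_2)(f_1^2+f_2^2)+c_1c_2(f_1-f_2)^2\big]+(12\leftrightarrow34).$$

All coefficients are nonnegative, because the $\mathbf n_i$ are unit vectors. Clipping $f$ to a symmetric bounded interval therefore cannot increase $Q_*$. The linear term is recovered as the interval grows.

The limiting collision measure is finite by Lemma 2, and its marginals are absolutely continuous. Bounded functions can thus be approximated by test functions, by dominated convergence. Hence $\limsup C_T\le C_*$. Theorem 1 gives $0<C_*<\infty$. ∎

Theorem 1 also locates the end of the elastic regime. For unitary impurities, $\Gamma\asymp\Gamma_0/(t\ell^2)$, where $\Gamma_0$ is the normal-state rate. Write $\nu=\nu_0t^2$. On warming, the E$_{2u}$ ratio leaves its plateau when $t^4\ell^2\sim\Gamma_0/\nu_0$. It falls until $t^{9/2}\ell^2\sim\Gamma_0/\nu_0$, and then rises as $t^{1/2}$.

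For small $\Gamma_0$, both crossovers lie above the impurity band, which ends near $t\sim(\Gamma_0/\Delta_0)^{1/2}$. The resulting dip requires crystals much purer than those of Ref. [2], in which the two rates are comparable at $T_c$.

### Phase A

Phase A exists only near $T_c$, where an expansion about the nodes is unavailable. Lemma 2 needs no such expansion.

*Proof of Theorem 3.* Take $\psi=\operatorname{sgn}(\xi v_i)$, and use Lemma 2 with $\Sigma=S$. Since

$$\int|\xi|m^2d\xi=2\int_{|\Delta|}^\infty Em^2dE\ge\tfrac12T^2(1+g)e^{-g},$$

the linear term in (3) is $\gtrsim TI\langle|v_i|\rangle$. Lemma 2 gives $Q\lesssim U^2T^3I^2$. When the amplitude of $\psi$ is optimized, $I$ cancels, leaving $\kappa_i\gtrsim\langle|v_i|\rangle^2/(U^2T)$. No constant depends on the gap. The bound on the trace follows from $\sum_i|v_i|\ge\min_Sv$. ∎

On such a Fermi surface, no gap can lower the direction-averaged intrinsic conductivity below a fixed fraction of its normal-state scale. The loss of carriers is compensated by the loss of collisions. This extends the $1/T$ law of the isotropic gap [7], as a lower bound, to every opposite-spin gap and every temperature. It does not identify the order parameter of phase A.

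## Conclusions

The low-temperature anisotropy of heat conduction separates the E$_{2u}$ hybrid gap from the E$_{1g}$ and polar gaps without assuming an ellipsoid, a particular harmonic, or elastic scattering. The criterion valid at every purity is that $\kappa_c/\kappa_b$ falls no faster than $T^{1/2}$. A finite limit requires impurity scattering. In the pure limit $\kappa_c\propto1/T$ for both hybrid gaps, and for E$_{2u}$ with a contact interaction the coefficient is independent of the gap.

These are results of kinetic theory. They do not cover the impurity band, touching Fermi sheets, or an E$_{2u}$ state with in-plane components of $\mathbf d$. We have not evaluated $C_*$ or the constants of Theorem 1, and we make no fit to existing data.
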